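\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\begin{document}
\begin{center}
{\Large Quantum Cosmology and the typical distribution of $\Lambda$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
We calculate the distribution of a dynamical cosmological constant for a
universe that starts small, using the invariant measure on all unitary
boundary conditions at the singularity. For an empty closed universe the
tunneling factor, the flat distribution and the Baum-Hawking factor are
respectively the generic value, the mean and the maximum of a single
function.

When $N$ matter states are present we prove that a typical {\em individual}
boundary condition gives no peak at $\Lambda=0$, and that for an initially
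expanding state it gives a flat distribution there. This holds down to a
resolution of order $1/N$, which is optimal, and the exceptional boundary
conditions have exponentially small measure. The bounds allow any spatial
curvature and non-separable matter, and do not depend on the dynamics at
large scale factor.
\end{abstract}
\newpage

\noindent{\bf Introduction}\\
If the cosmological constant $\Lambda$ is a dynamical variable then quantum
cosmology ought to supply its distribution. Three answers have long been in
competition,
\begin{equation}
P(\Lambda)\sim\exp\Big(\frac{2}{3\Lambda}\Big),\qquad
P(\Lambda)\sim\exp\Big(-\frac{2}{3\Lambda}\Big),\qquad
P(\Lambda)\sim{\rm const}.
\label{three}
\end{equation}
The first is the Baum-Hawking factor [1]. It goes with the Hartle-Hawking
(HH) boundary condition [2] and underlies Coleman's mechanism for
$\Lambda\to0$ [3]. The second goes with the tunneling condition [4]. The
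third is the flat prior of anthropic arguments [5]. It has been obtained in
particular Lorentzian and inflationary calculations [6], but its general
validity has been questioned [7].

Coule [8] compared boundary conditions in the model without matter. He found
that the Euclidean prediction depends on the choice made, while in the
Lorentzian regime the WKB prefactor always favours a large initial
$\Lambda\sim k/a^2$. He pointed out that a measure on the solutions is needed,
and argued from that of Gibbons and Grishchuk [9] that a typical solution
keeps the Baum-Hawking peak.

The Wheeler-DeWitt (WDW) equation does not by itself fix the relative
normalization of solutions with different $\Lambda$. This is fixed in
unimodular gravity, or with a 3-form field, where $\Lambda$ is the
Hamiltonian conjugate to four-volume [10]. The boundary condition must then
make this Hamiltonian self-adjoint [11]. Recently Gielen [12] has constructed
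the one parameter family of such conditions for the empty closed universe,
and Alexander and Howard [13] have found the associated narrow resonances.
A probability distribution on a two parameter family of inflationary wave
functions was studied numerically in ref.[14]. As far as we know, these and
related works leave open what distribution of $\Lambda$ a typical unitary
boundary condition gives when matter is present.

In this letter we answer this question for any finite number $N$ of matter
states. The main result is the bound (\ref{main}). It makes the conclusion of
ref.[8], that $\Lambda$ is initially large, into an exact statement about
normalized probabilities, valid with matter, in both the Euclidean and
Lorentzian regimes, and for both signs of $\Lambda$. It also shows that in
this setting the typical behaviour is the third one in eq.(\ref{three}),
rather than the first.\\

\noindent{\bf Cosmological constant model}

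With $N$ matter states the wave function has $N$ components, and in Planck
units the WDW equation is
\begin{equation}
L\Psi\equiv\frac1{a^4}\left(-\frac1{a^p}\frac{d}{da}a^p\frac{d}{da}
+ka^2-H(a)\right)\Psi=\Lambda\Psi .
\label{wdw}
\end{equation}
Here $k$ is the spatial curvature, $p$ is the factor ordering, and the matter
Hamiltonian $H(a)$ is a Hermitian matrix, continuous for $a>0$. Its values at
different $a$ need not commute. The inner product is
$(X,\Psi)=\int_0^\infty X^\dagger\Psi\,d\nu$ with $d\nu=a^{p+4}da$. We make
two assumptions.
\begin{itemize}
\item[(i)] All solutions with $\Lambda=0$ are square integrable near $a=0$.
This holds if $H$ is bounded there and $-5<p<7$.\footnote{One can instead put
the boundary at some small positive $a$. Then (i) is automatic and the general
argument is unchanged.}
\item[(ii)] The energy density $H(a)/a^4$ is bounded as $a\to\infty$.
\end{itemize}

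The current and its conservation law are
\begin{equation}
[X,\Psi]=-ia^p(X^\dagger\Psi'-X'^\dagger\Psi),\qquad
d[X,\Psi]=i\big(X^\dagger L\Psi-(LX)^\dagger\Psi\big)d\nu .
\label{green}
\end{equation}
In the variable $v=a^3/3$, assumption (ii) makes $L$ unitarily equivalent to
$-d^2/dv^2$ plus a term bounded at large $v$. Infinity is therefore a limit
point [15]. This means that $[X,\Psi]\to0$ there when $X,\Psi,LX,L\Psi$ are
square integrable, and that for non-real $z$ exactly $N$ independent solutions
of $L\Psi=z\Psi$ are square integrable.

The current has signature $(N,N)$. We can thus choose an $N\times2N$ matrix
$\Phi=(\Phi_+,\Phi_-)$ of solutions with $\Lambda=0$ such that
$[\Phi,\Phi]=J\equiv{\rm diag}(1_N,-1_N)$. We call $\Phi_+$ expanding and
$\Phi_-$ contracting; any such choice is allowed. For a general $\Psi$ put
$c=(c_+,c_-)=J[\Phi,\Psi]$. Then
\begin{equation}
\Psi=\Phi c,\qquad [\Psi,\Psi]=|c_+|^2-|c_-|^2,\qquad
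dc=iJ\Phi^\dagger L\Psi\,d\nu ,
\label{c}
\end{equation}
and by (i) the limit $c(0)$ exists on the domain of $L$. The self-adjoint
boundary conditions are precisely [15]
\begin{equation}
c_+(0)=Wc_-(0),\qquad W\in U(N).
\label{bc}
\end{equation}
The matrix $W$ says in which state a collapsing universe re-emerges. Since we
know nothing about it we use the normalized Haar measure on $U(N)$, in the
spirit of Hawking's principle of ignorance [16]. We write
$\langle\cdot\rangle$ and Prob for averages and probabilities in this measure.

Like ref.[8] we are interested in initial conditions. Let $f$ be any
normalized state which vanishes for $a>a_0$ and is chosen independently of
$W$. The probability $P_W(I)$ of finding $\Lambda$ in an interval $I$ is given
by the spectral theorem for the operator $L_W$ defined by eq.(\ref{bc}),
\begin{equation}
G_W(z)\equiv\big(f,(L_W-z)^{-1}f\big)=\int\frac{dP_W(\Lambda)}{\Lambda-z},
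\qquad \eta\equiv\im z>0 .
\end{equation}
Since $P_W$ is normalized, the runaway to $\Lambda\to-\infty$ of the HH wave
function [8,17] cannot occur. Our bounds will involve only $N$ and the two
constants
\begin{equation}
\tau=\int_0^{a_0}\|\Phi\|^2d\nu,\qquad
g=\min_{|c|=1}\int_0^{a_0}|\Phi c|^2d\nu,\qquad 0<g\le\tau ,
\label{tg}
\end{equation}
where $\|\Phi\|$ is the matrix operator norm. Roughly, they are the longest and
shortest four-volumes spent in the region $a<a_0$. Neither depends on $H(a)$
for $a>a_0$.\\

We first find how $G_W$ depends on $W$. Let $\Phi_z=\Phi C_z$ be the matrix
solution of $L\Phi_z=z\Phi_z$ with $C_z(0)=1$. Iterating the last equation in
(\ref{c}) shows that $C_z$ is entire in $z$ and that
\begin{equation}
\|C_z(a)-1\|\le e^{|z|\tau}-1\quad(a\le a_0).
\label{gron}
\end{equation}
Hence the overlaps $F=(F_+,F_-)$ of the initial state with these solutions
satisfy
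\begin{equation}
F(z)\equiv\int_0^{a_0}\Phi_{\bar z}^\dagger f\,d\nu,\qquad
|F(z)|\le e^{|z|\tau}\sqrt\tau,\qquad
|F(z)-F(0)|\le(e^{|z|\tau}-1)\sqrt\tau .
\label{F}
\end{equation}
We say that $f$ is {\em expanding} if $F_-(0)=0$.

For a square integrable solution of $L\Psi=z\Psi$, eq.(\ref{green}) gives
\begin{equation}
|c_+(0)|^2-|c_-(0)|^2=2\eta\,(\Psi,\Psi).
\label{flux}
\end{equation}
These solutions can therefore be labelled by $c_+(0)$, and
$c_-(0)=R(z)c_+(0)$ with $\|R\|<1$. The reflection matrix $R$ is analytic in
the upper half plane, being a linear fractional transform of the Weyl
function [15]. Everything that happens at large $a$, whether recollapse,
tunneling or particle creation, enters only through $R$.

Now let $\Psi=(L_W-z)^{-1}f$ and put $b=J[\Phi_{\bar z},\Psi]$. Since
$[\Phi_{\bar z},\Phi_z]=J$ we have $\Psi=\Phi_zb$, and by eq.(\ref{green})
$db=iJ\Phi_{\bar z}^\dagger f\,d\nu$. Thus $b(a_0)=b(0)+iJF(z)$. The two
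conditions $b_+(0)=Wb_-(0)$ and $b_-(a_0)=Rb_+(a_0)$ then give
\[
b_+(0)=i(1-WR)^{-1}Wy,\qquad b_-(0)=Rb_+(0)+iy ,
\]
where we have introduced the second of the vectors
\[
x=F_+(\bar z)+R^\dagger F_-(\bar z),\qquad y=F_-(z)+RF_+(z).
\]
Substituting in $G_W=(f,\Phi_zb)$ we obtain
\begin{equation}
G_W=G_0+\xi,\qquad \xi=ix^\dagger(1-WR)^{-1}Wy,\qquad
G_0=Q(z)+iF_-(\bar z)^\dagger y .
\label{G}
\end{equation}
Here
\[
Q(z)=i\iint_{a'<a}f(a)^\dagger\Phi_z(a)J\Phi_{\bar z}(a')^\dagger f(a')\,
d\nu'\,d\nu
\]
is entire. For real $z$, adding $Q$ and $-\bar Q$ completes the square of
integration, so that $\im Q=\frac12F^\dagger JF$.

Every term in the geometric series for $\xi$ has positive degree in $W$, so
$\langle\xi\rangle=0$. This step is the known technique of spectral averaging
[18]. The mean distribution $\bar P=\langle P_W\rangle$ thus has transform
$G_0$. As $G_0$ is bounded on bounded sets, $\bar P$ has a density, which for
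almost every $\Lambda$ is
\begin{equation}
\bar\rho(\Lambda)=\frac1{2\pi}\Big(|F_+|^2+|F_-|^2
+2\re F_-^\dagger R(\Lambda+i0)F_+\Big).
\label{mean}
\end{equation}
The bracket is a quadratic form in $F$ of norm at most $2$. For an expanding
state its value on $F(0)$ is $|F_+(0)|^2$, whatever $R$ may be. Put
$\rho_0=|F_+(0)|^2/2\pi$. In the window $|\Lambda|\le1/(10\tau)$,
eq.(\ref{F}) then gives
\begin{equation}
\bar\rho\le\frac{\tau}{2}\quad\mbox{for all }f,\qquad
|\bar\rho-\rho_0|\le\frac{\tau}{\pi}(e^{2|\Lambda|\tau}-1)\le\tau^2|\Lambda|
\quad\mbox{for expanding }f.
\label{flat}
\end{equation}
The mean has no peak, and for an expanding state it is flat.\footnote{There
is nothing special about $\Lambda=0$, since adding a multiple of $a^4$ to $H$
shifts the window.} Expanding states with $\rho_0\ge g/2\pi$ always exist.
Indeed let $D=\int_0^{a_0}\Phi^\dagger\Phi\,d\nu$ and take $f=\Phi c$ for
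$a\le a_0$, with $(Dc)_-=0$ and $c^\dagger Dc=1$. Then $F(0)=Dc$ and
$|F(0)|^2\ge g$.\\

A mean need not be typical, as the model of ref.[8] shows. Take $N=1$, $H=0$,
$k=1$, and the ordering $p=-1$ for which the solutions are Airy functions,
cf. refs.[12,13]. With $q=a^2$ choose
$\sqrt2\,\Phi_\pm=\cosh(q/2)\pm i\sinh(q/2)$, so that
$\sqrt2\,c_\pm(0)=\Psi\mp2i\,d\Psi/dq$ at $q=0$. The solution which is square
integrable for $\im\Lambda>0$ is
\[
\Psi=\Bi(\zeta)+i\Ai(\zeta)\propto\Ai(e^{2\pi i/3}\zeta),\qquad
\zeta=(2\Lambda)^{-2/3}(1-\Lambda q).
\]
For real $\Lambda>0$ its current is $2(2\Lambda)^{1/3}/\pi$. As
$\Lambda\to0^+$ the asymptotics of the Airy functions [19] give
$c_\pm(0)=(1\pm i)(2\Lambda)^{1/6}e^{1/(3\Lambda)}(1+O(\Lambda))/\sqrt{2\pi}$.
Therefore
\[
R=-i+O(\Lambda),\qquad 1-|R|^2=2e^{-2/(3\Lambda)}(1+O(\Lambda)).
\]
For $W=e^{i\theta}$ the imaginary part of eq.(\ref{G}) rearranges to give the
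density
\begin{equation}
\rho_\theta(\Lambda)=\frac{|F_++e^{i\theta}F_-|^2}{2\pi}\;
\frac{1-|R|^2}{|1-e^{i\theta}R|^2}.
\label{poisson}
\end{equation}
For an expanding state with $\rho_0>0$ it follows that, as $\Lambda\to0^+$,
\begin{equation}
\rho_\theta\simeq\frac{\rho_0\,e^{-2/(3\Lambda)}}{1-\sin\theta}\quad
(\theta\ne\pi/2),\qquad
\langle\rho_\theta\rangle\simeq\rho_0,\qquad
\max_\theta\rho_\theta\simeq2\rho_0\,e^{2/(3\Lambda)}.
\label{all3}
\end{equation}
All three distributions in eq.(\ref{three}) have appeared. Every fixed
boundary condition but one gives the tunneling factor. The Baum-Hawking factor
is the height of the resonance of ref.[13], and is only approached on an arc
of $\theta$ of width $\sim e^{-2/(3\Lambda)}$ whose position depends on
$\Lambda$. The exceptional value $\theta=\pi/2$ admits the bound state
$\exp(-a^2/2)$, and so gives a non-zero probability for $\Lambda=0$
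exactly.\\

\noindent{\bf Model with many matter states}

For $N=1$ the flat mean is thus produced by rare boundary conditions. This
changes when $N$ is large.

\medskip\noindent{\bf Theorem.} {\em Assume (i) and (ii). Let $I$ be an
interval of length $\ell$ in the window $|\Lambda|\le1/(10\tau)$. For every
$\delta>0$,}
\begin{equation}
{\rm Prob}\Big\{|P_W(I)-\bar P(I)|>\delta\,\tau\ell\Big\}
\le2\exp\left(-\frac{Ng\ell\;\delta\,\min(\delta,32)}{6400}\right).
\label{main}
\end{equation}

Once $Ng\ell\gg1$, the bounds (\ref{flat}) therefore describe almost every
individual boundary condition. To see how hard it is to make $\Lambda$ small,
let $\alpha\ge33\tau\ell$ and take $\delta\tau\ell=32\alpha/33$. Since
$\bar P(I)\le\tau\ell/2$, we get
\begin{equation}
{\rm Prob}\{P_W(I)\ge\alpha\}\le2\exp\left(-\frac{Ng\,\alpha}{210\,\tau}\right).
\label{nogo}
\end{equation}

The proof needs an estimate on $\xi$ which is uniform in the unknown matrix
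$R$. Estimates for fixed matrix elements of a random resolvent are known as
isotropic local laws, see eg. ref.[20]. The one we need follows from the
maximum principle.

\medskip\noindent{\bf Lemma.} {\em Let $\|R\|\le r<1$, $|x|,|y|\le1$ and
$Z=x^\dagger(1-WR)^{-1}Wy$. Then}
\begin{equation}
\big\langle e^{t\re Z}\big\rangle\le\exp\frac{4t^2}{N(1-r)},\qquad
0\le t\le\frac{N(1-r)}4 .
\label{lemma}
\end{equation}

It is enough to take unit vectors, which we hold fixed while varying $R$. Write
$R=V_1\,{\rm diag}(s_j)V_2$ with $V_1,V_2$ unitary, and let the $s_j$ range
over the complex discs $|s_j|\le r$. The left side of (\ref{lemma}) is an
average of moduli of analytic functions. It is thus subharmonic in each $s_j$,
and attains its maximum at a point where all $|s_j|=r$. There $R=rV$ with $V$
unitary, and $WV$ is again Haar distributed. After replacing $y$ by
$V^\dagger y$ we may therefore suppose that
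\[
Z=x^\dagger u(W)y,\qquad u(e^{i\theta})=\frac{e^{i\theta}}{1-re^{i\theta}} .
\]

By polarization $Z=2\sum_{l=0}^3p_l\,i^{-l}e_l^\dagger u(W)e_l$, where $e_l$ is
a unit vector along $x+i^ly$ and the weights $p_l=|x+i^ly|^2/8$ sum to one. By
convexity it suffices to bound $\langle\exp(sN\sum_jw_j\phi(\theta_j))\rangle$
with $s=2t/N$ and $\phi=\re(i^{-l}u)$. Here $\theta_j$ are the eigenangles of
$W$, and $w_j$ are the squared moduli of the components of $e_l$ in its
eigenbasis. Writing $\oint$ for the mean over the circle,
\[
\oint\phi=0,\qquad\oint\phi^2=\frac1{2(1-r^2)},\qquad
s|\phi|\le\frac{s}{1-r}\le\frac12 .
\]

We use two standard properties of Haar measure [21]. First, the $w_j$ are
independent of the $\theta_j$ and distributed as $\gamma_j/\sum\gamma_i$, where
the $\gamma_j$ are independent exponential variables of mean one. The sum
$\sum\gamma_i$ has mean $N$ and is independent of the $w_j$. Second,
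$\langle\prod_j\psi(\theta_j)\rangle$ is the $N\times N$ Toeplitz determinant
with symbol $\psi$. For $\psi>0$ this is at most $(\oint\psi)^N$, by
Hadamard's inequality. Using Jensen's inequality in the first step,
\begin{equation}
\Big\langle e^{sN\sum w_j\phi(\theta_j)}\Big\rangle
\le\Big\langle e^{s\sum\gamma_j\phi(\theta_j)}\Big\rangle
=\Big\langle\prod_j\frac1{1-s\phi(\theta_j)}\Big\rangle
\le\Big(\oint\frac1{1-s\phi}\Big)^N .
\label{toep}
\end{equation}
Finally $\oint(1-s\phi)^{-1}\le1+2s^2\oint\phi^2\le\exp(s^2/(1-r))$, which
proves the lemma.\\

We now apply this for $|z|\tau\le1/4$. For a square integrable solution let
$\|\Psi\|_0$ be its norm on $(0,a_0)$. Eq.(\ref{c}) gives
$|c(a)-c(0)|\le|z|\sqrt\tau\,\|\Psi\|_0$ there, and so
\[
\sqrt g\,|c(0)|\le\|\Phi c(0)\|_0\le(1+|z|\tau)\|\Psi\|_0
\le\tfrac54\|\Psi\|_0 .
\]
With eq.(\ref{flux}) this says $|c_+(0)|^2-|c_-(0)|^2\ge\kappa|c(0)|^2$, where
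$\kappa=1.28\,g\eta\le0.32$. Hence
\begin{equation}
\|R(z)\|\le\sqrt{\frac{1-\kappa}{1+\kappa}}\le e^{-\kappa}\le1-g\eta .
\end{equation}
From eqs.(\ref{gron}) and (\ref{F}) we also have $|Q|\le e^{1/2}\tau/2$,
$|x||y|\le2e^{1/2}\tau<4\tau$ and
$|G_0|\le(\frac12+\sqrt2)e^{1/2}\tau<4\tau$. The lemma then gives, for any
fixed phase $\varphi$,
\begin{equation}
\Big\langle\exp\Big(\frac{t}{4\tau}\re\big(e^{i\varphi}\xi(z)\big)\Big)
\Big\rangle\le\exp\frac{4t^2}{Ng\eta},\qquad0\le t\le\frac{Ng\eta}4 .
\label{mgf}
\end{equation}

To pass to a sharp interval we use Pleijel's contour [22]. Let $I$ have end
points $\Lambda_1<\Lambda_2$, let $0<h\le\ell$ and put $z_j=\Lambda_j+ih$. Let
$\Gamma$ run from $z_1$ up to $\Lambda_1+i\ell$, across to $\Lambda_2+i\ell$
and down to $z_2$. On it $|z|\tau\le\sqrt5/10<1/4$. For real $\Lambda$ and
$\sigma_j=(\Lambda-\Lambda_j)/h\neq0$ the indicator function of $I$ is
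\[
1_I(\Lambda)=\frac1\pi\im\int_\Gamma\frac{dz}{\Lambda-z}
+\frac1\pi\Big(\arctan\frac1{\sigma_1}-\arctan\frac1{\sigma_2}\Big).
\]
Now $|\arctan(1/\sigma)-\sigma/(1+\sigma^2)|\le\pi/(1+\sigma^2)$, because
$\beta-\sin\beta\cos\beta\le2\beta\sin^2\beta$ for $0\le\beta\le\pi/2$. It
follows that any distribution $P$ with transform $G$ obeys
\begin{gather*}
|P(I)-{\cal L}[G]|\le h\im\big(G(z_1)+G(z_2)\big),\\
{\cal L}[G]\equiv\frac1\pi\im\int_\Gamma G\,dz
+\frac h\pi\re\big(G(z_1)-G(z_2)\big),
\end{gather*}
atoms at the end points being covered by one-sided limits. Apply this to $P_W$
and to $\bar P$, subtract, and use $|G_0|<4\tau$. The result is
\begin{equation}
\pm\big(P_W(I)-\bar P(I)\big)\le16h\tau+Y_\pm,\qquad
Y_\pm=\pm{\cal L}[\xi]+h\im\big(\xi(z_1)+\xi(z_2)\big).
\label{Y}
\end{equation}

Each $Y_\pm$ has the form $\int\re(e^{i\varphi(z)}\xi(z))\,d\mu$. The measure
$\mu$ is arc length on $\Gamma$ divided by $\pi$, together with masses
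$h\sqrt{1+\pi^{-2}}$ at $z_1$ and $z_2$. Thus
\[
A\equiv\int\frac{d\mu}{\sqrt\eta}\le\frac{5\sqrt\ell-4\sqrt h}{\pi}+2.1\sqrt h
\le\frac52\sqrt\ell .
\]
Use Jensen's inequality with the probability measure $d\mu/(A\sqrt\eta)$, and
then eq.(\ref{mgf}) with $tA\sqrt\eta$ in place of $t$. This gives
\[
\big\langle e^{tY_\pm/4\tau}\big\rangle\le\exp\frac{25\,t^2\ell}{Ng},\qquad
0\le t\le\frac{Ng}{10}\sqrt{\frac h\ell}.
\]
With $\delta_*=\min(\delta,32)$ choose $h=\delta_*\ell/32$ and
$t=\delta_*Ng/400$, which is in the allowed range. Then
$16h\tau\le\delta\tau\ell/2$, and Markov's inequality gives
\[
{\rm Prob}\Big\{Y_\pm>\frac{\delta\tau\ell}2\Big\}
\le\exp\left(-Ng\ell\Big(\frac{\delta\delta_*}{3200}
-\frac{\delta_*^2}{6400}\Big)\right)
\le\exp\Big(-\frac{Ng\ell\,\delta\delta_*}{6400}\Big).
\]
Together with eq.(\ref{Y}) this proves the theorem.\\

One might wish to allow only real boundary conditions, since the HH wave
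function is real. Suppose $H$ is real and $\Phi_-=\bar\Phi_+$. The real
conditions are those with $W=W^T$, and their invariant measure is the circular
orthogonal ensemble. Then eq.(\ref{mean}) is unchanged, and the theorem holds
with $N/2$ in place of $N$.

Only the lemma has to be checked. The Wronskian $[\bar X,\Psi]$ of two square
integrable solutions vanishes, so $R=R^T$. We can therefore take $V_2=V_1^T$,
and the maximum occurs at $R=rVV^T$, where $V^TWV$ has the same law as $W$.
The eigenvectors of $W$ are now real. Splitting $x$ and $y$ into real and
imaginary parts and polarizing again gives diagonal terms of total weight at
most $2$. The $\gamma_j$ become squares of standard Gaussians, so the product
in eq.(\ref{toep}) becomes $\prod_j(1-2s\phi(\theta_j))^{-1/2}$. Alternate
eigenangles in the union of two independent orthogonal spectra are distributed
like those of a Haar unitary [23]. By the Cauchy-Schwarz inequality the mean of
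the product is therefore at most $(\oint(1-2s\phi)^{-1})^{N/2}$. This is
eq.(\ref{toep}) with $N$ replaced by $N/2$.

The resolution $1/N$ cannot be improved. Take $N$ copies of the empty closed
model, so that $\tau$ and $g$ do not depend on $N$, and put an expanding state
with $\rho_0>0$ in one of them. Then $P_W$ is a mixture of the distributions
$P_{\theta_j}$ of that model. For $\Lambda<0$ the Airy solution is real up to a
constant factor, so $R$ is analytic and $|R|=1$. On the negative axis
$P_\theta$ is thus carried by the roots of $e^{i\theta}R(\Lambda)=1$. Fix a
closed negative interval on which $\bar\rho\ge\rho_0/2$. For $I$ inside it,
$P_\theta(I)>0$ only on an arc of $\theta$ of length $O(\ell)$. Hence
$P_W(I)=0$ with probability $1-O(N\ell)$, although $\bar P(I)\ge\rho_0\ell/2$.\\

It remains to see that $Ng$ can be large while $\tau$ stays of order one. Take
$p=0$, $a_0=1$ and $\Omega^2=H-ka^2$. Suppose that for $0\le a\le1$
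\[
1\le\Omega^2\le E,\qquad\pm(\Omega^2)'\le M\Omega^2 .
\]
Choose $\Phi$ so that $\Psi=\Phi c$ has initial data
$\Psi=(2\Omega)^{-1/2}(c_++c_-)$ and $\Psi'=i(\Omega/2)^{1/2}(c_+-c_-)$ at
$a=0$. The quantity $K=\Psi^\dagger\Omega\Psi+\Psi'^\dagger\Omega^{-1}\Psi'$
starts at $|c|^2$. Since $\Psi''=-\Omega^2\Psi$, it obeys
$K'=\Psi^\dagger\Omega'\Psi-\Psi'^\dagger\Omega^{-1}\Omega'\Omega^{-1}\Psi'$.
From $\Omega'=\int_0^\infty e^{-s\Omega}(\Omega^2)'e^{-s\Omega}ds$ we have
$\pm\Omega'\le M\Omega/2$, and so $|K'|\le MK/2$. Also
$|\Psi|^2\le K\le|\Psi'|^2+|\Omega\Psi|^2$.

For a lower bound use the weight $\chi=a^6(1-a)^2$, for which $\chi\le a^4/16$,
$\chi''\le30a^4$ and $\int_0^1\chi\,da=1/252$. Integrating
$(|\Psi|^2)''=2|\Psi'|^2-2|\Omega\Psi|^2$ by parts gives
\[
\int_0^1\chi K\,da\le\int_0^1\Big(2\chi|\Omega\Psi|^2
+\tfrac12\chi''|\Psi|^2\Big)da
\le\Big(\frac E8+15\Big)\int_0^1|\Psi|^2d\nu .
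\]
We conclude that
\begin{equation}
\tau\le\frac{e^{M/2}}5,\qquad g\ge\frac{e^{-M/2}}{32E+3780}.
\label{ex}
\end{equation}

For example, take $|k|\le1$ and two or more modes of a conformally coupled
scalar of mass $m$, with frequencies $n_j\geq1$,
\[
H(a)=\sum_j\Big(-\frac{\partial^2}{\partial X_j^2}+(n_j^2+m^2a^2)X_j^2\Big),
\]
projected on the lowest $N$ levels of $H(0)$. Then $\Omega^2\ge H/2\ge1$ and
$0\le H'\le2m^2H$ for $a\le1$. We can take $M=4m^2+2$ for any number of modes
and any $N$.

On the three-sphere there are $650$ modes with $n_j\le12$, and
$\sum n_j=6084$. The lowest $N=2^{650}$ levels have $H(0)\le3\times6084$, since
that many states have all occupation numbers $0$ or $1$. For $m\le1$ we may
take $E=36505$, and eq.(\ref{ex}) gives $\tau<4.1$, $g>4\times10^{-8}$ and
$Ng>10^{188}$. Divide $|\Lambda|\le10^{-100}$ into cells of width $10^{-130}$
and put $\delta=10^{-20}$ in eq.(\ref{main}). For an expanding state with
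$\rho_0\ge g/2\pi$, all the cells then have the same probability to one part
in $10^{10}$, except on a set of boundary conditions of measure less than
$\exp(-10^{14})$. A modest amount of matter thus gives a flat prior on scales
far finer than the observed $\Lambda\sim10^{-120}$. As with the many fluxes of
ref.[24], the fine resolution comes from an exponentially large number of
states.\\

\noindent{\bf Conclusions}

In the empty closed universe the three distributions of eq.(\ref{three}) are
the generic value, the mean and the maximum of the single density
(\ref{poisson}). The Baum-Hawking factor is never the small $\Lambda$ behaviour
of a fixed generic unitary boundary condition in that model.

With many matter states the mean becomes typical. For all but an exponentially
small set of boundary conditions, the probability of $|\Lambda|<\epsilon$ is
at most of order $\tau\epsilon$, for $1/Ng\ll\epsilon\le1/(10\tau)$. A universe
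of Planck size therefore starts with a large $|\Lambda|$, as argued for the
Lorentzian regime in ref.[8]. If it is initially expanding, the distribution
near $\Lambda=0$ is the flat prior of ref.[5]. No modification of $H(a)$ at
large scale factor can change this, so long as (ii) holds. By eq.(\ref{nogo}),
making $\Lambda$ small through the boundary condition needs a tuning that is
exponential in $Ng/\tau$.

These are statements about a finite truncation, with the Born rule for a single
universe and a boundary condition that does not depend on $\Lambda$. The Haar
measure is an assumption, although a measure of density at most $B$ relative to
it only multiplies the bounds (\ref{main}) and (\ref{nogo}) by $B$. We have not
considered weights that come from summing over many universes, as in
refs.[3,25].\\

\noindent{\bf References}
\begin{enumerate}
\item E. Baum, Phys. Lett. 133 B (1983) p.185.\\
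S.W. Hawking, Phys. Lett. 134 B (1984) p.403.
\item J.B. Hartle and S.W. Hawking, Phys. Rev. D 28 (1983) p.2960.
\item S. Coleman, Nucl. Phys. B 310 (1988) p.643.
\item A. Vilenkin, Phys. Rev. D 37 (1988) p.888.
\item S. Weinberg, Rev. Mod. Phys. 61 (1989) p.1; arXiv:astro-ph/0002387.
\item J.M. Cline, Phys. Lett. 224 B (1989) p.53.\\
A. Linde, arXiv:hep-th/0611043, section 9.
\item J. Garriga and A. Vilenkin, arXiv:astro-ph/9908115.
\item D.H. Coule, {\em Quantum Cosmology and the value of $\Lambda$}, arXiv
preprint (August 1994).
\item G.W. Gibbons and L.P. Grishchuk, Nucl. Phys. B 313 (1989) p.736.
\item W.G. Unruh, Phys. Rev. D 40 (1989) p.1048.\\
M. Henneaux and C. Teitelboim, Phys. Lett. B 222 (1989) p.195.
\item A. Daughton, J. Louko and R.D. Sorkin, arXiv:gr-qc/9305016;
arXiv:gr-qc/9805101.\\
S. Gryb and K.P.Y. Th\'ebault, arXiv:1801.05782.
\item S. Gielen, {\em Boundary conditions and Hilbert spaces in no-roll quantum
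cosmology}, arXiv:2606.17163.
\item S. Alexander and M. Howard, {\em The Cosmological Constant as a Clock and
the Vilenkin Wavefunction as a Resonance}, arXiv:2611.32987.
\item H. Suenobu and Y. Nambu, arXiv:1603.08172.
\item J. Weidmann, {\em Spectral Theory of Ordinary Differential Operators},
Lecture Notes in Mathematics 1258 (Springer, Berlin 1987).
\item S.W. Hawking, Phys. Rev. D 14 (1976) p.2460.
\item V.A. Rubakov and P.G. Tinyakov, Nucl. Phys. B 342 (1990) p.430.
\item F. Gesztesy and K.A. Makarov, arXiv:math/0203142.\\
C. Sadel and H. Schulz-Baldes, arXiv:0902.1937.\\
R.T.W. Martin, arXiv:1107.3439.
\item M. Abramowitz and I.A. Stegun, {\em Handbook of Mathematical Functions}
(Dover, New York 1965), section 10.4.
\item A. Knowles and J. Yin, arXiv:1110.6449.
\item P.J. Forrester, {\em Log-Gases and Random Matrices} (Princeton University
Press 2010).
\item \AA. Pleijel, Israel J. Math. 1 (1963) p.166.
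\item J. Gunson, J. Math. Phys. 3 (1962) p.752.
\item R. Bousso and J. Polchinski, JHEP 06 (2000) 006.
\item H. Kawai and T. Okada, arXiv:1104.1764.
\end{enumerate}
\end{document}
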